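\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\STD}{STD}
\DeclareMathOperator{\lust}{lust}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}[1]{\mathcal{F}({#1})}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
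\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{TA}{Theorem~\ref{th:lattice}}
\newtheorem*{TB}{Theorem~\ref{th:lust}}
\newtheorem*{TC}{Theorem~\ref{th:trees}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lipschitz-free spaces isomorphic to Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a metric space of finite Nagata dimension. We prove that the Lipschitz-free space $\F M$ is isomorphic to a Banach lattice only if it is isomorphic to an $L_1$ space. In particular, if $\F M$ has an unconditional basis then it is isomorphic to $\ell_1$, which answers a question of Novotn\'y for this class of spaces. More generally, $\F M$ has local unconditional structure if and only if it is an $\mathcal L_1$ space, if and only if the finite subsets of $M$ embed into random trees with uniformly bounded distortion.
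\end{abstract}

\subjclass[2020]{Primary 46B03, 46B42; Secondary 46B15, 46B85, 05C05}
\keywords{Banach lattice, Lipschitz-free space, local unconditional structure, Nagata dimension, stochastic embedding, unconditional basis}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which Banach lattices occur, up to isomorphism, as Lipschitz-free spaces over finite-dimensional metric spaces. We first recall the objects involved. Let $(M,d)$ be a metric space with a base point $0$. The Lipschitz functions $f\colon M\to\RR$ with $f(0)=0$ form a Banach space $\Lip_0(M)$, normed by the least Lipschitz constant $\norm{f}_L$. The evaluations $\delta(x)$, $x\in M$, generate a closed subspace $\F M$ of $\Lip_0(M)^*$. This is the \emph{Lipschitz-free space} over $M$, and its dual is $\Lip_0(M)$. We refer to \cite{Weaver} for the basic theory.

The free spaces that we understand best are those related to trees. Godard \cite{Godard} showed that the free space over an $\RR$-tree is an $L_1$ space, and that subsets of $\RR$-trees are the only metric spaces whose free spaces embed isometrically into $L_1$ spaces. Aliaga, Petitjean and Proch\'azka \cite{APP} characterized the free spaces that embed isometrically, or almost isometrically, into $\ell_1$. They also determined when the free space over a proper subset of an $\RR$-tree is isomorphic to $\ell_1$. Many further free spaces are isomorphic to $L_1$ or $\ell_1$, such as those over quasiconformal trees \cite{FG} and hyperbolic groups \cite{Gartland}. To our knowledge, no other kind of Banach lattice has ever appeared, and Novotn\'y \cite[Open problem 1]{Novotny} asked the following.

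\begin{question}\label{q:novotny}
If $\F M$ has an unconditional basis, must it be isomorphic to $\ell_1$?
\end{question}

Novotn\'y proved that, when $M$ is a net in $\RR^n$ with $n\geq 2$, no basis of $\F M$ generated by retractions is unconditional. There is also a substantial literature on free spaces that are far from $L_1$ spaces or from their subspaces, for instance \cite{NS,DKO,GO}, but such statements do not exclude other lattices. The closest result that does so is the theorem of Kislyakov and of Kwapie\'n and Pe\l czy\'nski (see \cite{KP}) that $C^1(\mathbb T^2)$ is not complemented in any Banach lattice. Its proof rests on the Sobolev inequality and on translation invariance.

Our first main result answers Question~\ref{q:novotny}, and its analogue for arbitrary lattices, for all metric spaces of finite Nagata dimension. This class contains all doubling spaces, all subsets of finite products of $\RR$-trees, and all weighted planar graphs \cite{LS,JL}.

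\begin{theorem}\label{th:lattice}
Let $M$ be a metric space of finite Nagata dimension. Every Banach lattice isomorphic to $\F M$ is lattice isomorphic to an $L_1$ space. In particular, every normalized unconditional basis of $\F M$ is equivalent to the unit vector basis of $\ell_1$.
\end{theorem}

We deduce it from a metric characterization, which involves two notions defined in the preliminaries. \emph{Local unconditional structure} is a property shared by all complemented subspaces of Banach lattices. The \emph{stochastic tree distortion} $\STD(M)$ measures how well the finite subsets of $M$ embed into random trees.

\begin{theorem}\label{th:lust}
Let $M$ be a metric space of finite Nagata dimension. The following conditions are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\F M$ has local unconditional structure,
\item $\Lip_0(M)$ is isomorphic to a complemented subspace of a Banach lattice,
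\item $\F M$ is an $\mathcal L_1$ space,
\item $\STD(M)<\infty$.
\end{enumerate}
\end{theorem}

The passage from random trees to $L_1$ is known (see \cite{Gartland} and its references), and our contribution is (i)$\Rightarrow$(iv). The special case (iii)$\Rightarrow$(iv) is related to a question of Baudier and Schlumprecht \cite[Question 1.2]{MT}. The proof builds the trees from an unconditional decomposition. We rewrite the decomposition in terms of cuts, and attach to each cut an anchor point, in such a way that pairs of points are seldom separated far from the anchor. Then we break up the space along randomly sampled cuts, and reconnect the pieces at the anchors. The resulting distortion is polynomial in the unconditional constant.

As applications, we describe the proper spaces of finite Nagata dimension whose free space has an unconditional basis (Theorem~\ref{th:proper}), and we obtain an obstruction to lattice structure that applies to arbitrary metric spaces (Corollary~\ref{cr:subsets}). We do not settle Question~\ref{q:novotny} for spaces of infinite Nagata dimension.

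\subsection{Preliminaries}

All Banach spaces are real, and $B(p,r)$ is the closed ball with center $p$ and radius $r$. If $g$ is any Lipschitz function on $M$ and $\mu\in\F M$, then $\duality{g,\mu}$ stands for $\duality{g-g(0),\mu}$.

Let $m,\gamma\geq 1$. We call $M$ an \emph{$(m,\gamma)$-space} if for every $k\in\ZZ$ there is a partition $\cQ_k$ of $M$ into sets of diameter at most $\gamma 2^k$, such that every ball of radius $2^{k+1}$ meets at most $m$ of them. A metric space has \emph{finite Nagata dimension} exactly when it is an $(m,\gamma)$-space for some $m$ and $\gamma$.

We let $\STD(M)$ be the infimum of all $D$ with the following property. For every finite $N\subset M$ there is a random map $\varphi$ from $N$ to a finite weighted tree $(T,d_T)$, both defined on a finite probability space, such that
$$
d_T(\varphi(x),\varphi(y))\geq d(x,y)\quad\text{and}\quad \EE\, d_T(\varphi(x),\varphi(y))\leq D\,d(x,y)
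$$
for all $x,y\in N$. This notion goes back to Bartal \cite{Bartal}.

For a Banach space $X$, let $\lust(X)$ be the infimum of all $K$ such that, for every finite-dimensional subspace $E\subset X$, there are finitely many $f_i\in E^*$ and $\mu_i\in X$ satisfying
\begin{equation}\label{eq:lust}
e=\sum_i f_i(e)\mu_i\quad\text{and}\quad\sum_i\abs{f_i(e)}\abs{g(\mu_i)}\leq K\norm{e}\norm{g}
\end{equation}
for all $e\in E$ and $g\in X^*$. Equivalently, the inclusion of $E$ in $X$ factors with constant $K$ through a finite-dimensional space with a $1$-unconditional basis. The space $X$ has \emph{local unconditional structure}, in the sense of Gordon and Lewis \cite{GL}, if $\lust(X)<\infty$. We will use the following classical results.

\begin{fact}[{\cite{FJT}, \cite[Chapter 17]{DJT}}]\label{fact:lust}
$X$ has local unconditional structure if and only if $X^{**}$ is isomorphic to a complemented subspace of a Banach lattice.
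\end{fact}

\begin{fact}[\cite{LiPe,LR}]\label{fact:L1}
$X$ is an $\mathcal L_1$ space if and only if $X^*$ is injective. In that case $X$ has cotype $2$, and there is a constant $C$ such that
$$
\sum_i\norm{Ux_i}\leq C\norm{U}\max_{\pm}\Big\|\sum_i\pm x_i\Big\|
$$
for every operator $U\colon X\to\ell_2$ and every finite sequence $(x_i)$ in $X$.
\end{fact}

We also need two facts from probability. The first one is the Mecke formula \cite[Chapter 4]{LastPenrose}. The second one follows from the bound $\EE e^{t(Z-\EE Z)}\leq e^{vt^2}$, valid for $\abs t\leq 1$.

\begin{fact}\label{fact:mecke}
Let $\Pi$ be a Poisson process with a $\sigma$-finite diffuse intensity $\Lambda$. For non-negative measurable $F$ and $G$,
\begin{align*}
\EE\sum_{\alpha\in\Pi}F(\alpha,\Pi)&=\int\EE F(\alpha,\Pi\cup\set\alpha)\,d\Lambda(\alpha),\\
\EE\sum_{\alpha\neq\beta\in\Pi}G(\alpha,\beta,\Pi)&=\iint\EE G(\alpha,\beta,\Pi\cup\set{\alpha,\beta})\,d\Lambda(\alpha)\,d\Lambda(\beta).
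\end{align*}
\end{fact}

\begin{fact}\label{fact:bernstein}
Let $Z$ be the difference of two independent Poisson variables whose means add up to at most $v$. Then $\PP(\abs{Z-\EE Z}>u)\leq 2e^{-u^2/(4v)}$ for $0<u\leq v$.
\end{fact}

\section{Lipschitz-free spaces with local unconditional structure}

\subsection{The metric characterization}

We begin with the standard direction, in which the dimension plays no role.

\begin{proposition}\label{pr:easy}
There is a universal constant $C$ such that, whenever $\STD(M)<D$ and $0\in N\subset M$ is finite, the identity of $\F N$ factors through some $\ell_1^n$ with constant $CD$. Consequently, $\F M$ is an $\mathcal L_1$ space if $\STD(M)<\infty$.
\end{proposition}

\begin{proof}
Let $\varphi_\omega\colon N\to T_\omega$ be the maps in the definition of $\STD(M)$, with probabilities $p_\omega$, and use $\varphi_\omega(0)$ as the base point of $T_\omega$. The $\ell_1$-sum $Y$ of the spaces $\F{T_\omega}$ is isometric to some $\ell_1^n$ \cite{Godard}. The formula $U\delta(x)=(p_\omega\delta(\varphi_\omega(x)))_\omega$ defines an operator $U\colon\F N\to Y$ of norm at most $D$. By \cite{Matousek}, a Lipschitz map from a subset of a tree to a Banach space extends to the tree with a universal loss $C$. Apply this to the $1$-Lipschitz maps $\varphi_\omega(x)\mapsto\delta(x)$, linearize the extensions and add them. We obtain $V\colon Y\to\F N$ with $\norm V\leq C$ such that $VU$ is the identity.

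Hence every operator from a subspace of a Banach space $Z$ to $\Lip_0(N)$ extends to $Z$ with loss $CD$. Given an operator into $\Lip_0(M)$, extend its composition with the restriction to each finite $N$, and take the pointwise limit along an ultrafilter refining the order filter of these sets. This shows that $\Lip_0(M)$ is injective, and Fact~\ref{fact:L1} applies.
\end{proof}

The converse direction is contained in the following quantitative statement, to which Section~\ref{s:construction} is devoted.

\begin{theorem}\label{th:trees}
There is a universal exponent $c$ such that every $(m,\gamma)$-space $M$ satisfies
$$
\STD(M)\leq C(m,\gamma)\,\lust(\F M)^c .
$$
\end{theorem}

With this in hand we can prove the second main result, which we state again.

\begin{TB}
Let $M$ be a metric space of finite Nagata dimension. The following conditions are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
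\item $\F M$ has local unconditional structure,
\item $\Lip_0(M)$ is isomorphic to a complemented subspace of a Banach lattice,
\item $\F M$ is an $\mathcal L_1$ space,
\item $\STD(M)<\infty$.
\end{enumerate}
\end{TB}

\begin{proof}
Theorem~\ref{th:trees} gives (i)$\Rightarrow$(iv), and Proposition~\ref{pr:easy} gives (iv)$\Rightarrow$(iii). Under (iii), $\Lip_0(M)$ is injective and hence complemented in some $\ell_\infty(I)$, so (ii) holds. Finally, (ii) implies that $\F M^{**}$ is isomorphic to a complemented subspace of a Banach lattice, and (i) follows from Fact~\ref{fact:lust}.
\end{proof}

\subsection{Banach lattices and unconditional bases}

The first main result now follows from the argument used by Lindenstrauss and Pe\l czy\'nski \cite{LiPe} for the uniqueness of the unconditional basis of $\ell_1$.

\begin{TA}
Let $M$ be a metric space of finite Nagata dimension. Every Banach lattice isomorphic to $\F M$ is lattice isomorphic to an $L_1$ space. In particular, every normalized unconditional basis of $\F M$ is equivalent to the unit vector basis of $\ell_1$.
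\end{TA}

\begin{proof}
Let $X$ be such a lattice. It is an $\mathcal L_1$ space by Fact~\ref{fact:lust} and Theorem~\ref{th:lust}. Thus it has cotype $2$, so it is order continuous. Let $x_1,\dots,x_n\in X$ be disjoint, let $P_i$ be the projection onto the band generated by $x_i$, and let $x_i^*$ be a norm-one functional with $x_i^*(x_i)=\norm{x_i}$. The norm of the operator $Ux=(x_i^*(P_ix))_i$ from $X$ to $\ell_2^n$ is at most the cotype $2$ constant of $X$. Fact~\ref{fact:L1} yields a constant $C$, depending only on $X$, such that
$$
\sum_i\norm{x_i}=\sum_i\norm{Ux_i}\leq C\Big\|\sum_i x_i\Big\| .
$$
This already proves the assertion about bases. In general, consider the supremum of $\sum_i\norm{P_ix}$ over all finite partitions of the identity into band projections. It defines an equivalent lattice norm that is additive on disjoint vectors, so Kakutani's theorem \cite[Theorem 1.b.2]{LT2} completes the proof.
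\end{proof}

\begin{corollary}\label{cr:lip}
Let $M$ be an infinite separable metric space of finite Nagata dimension. If $\Lip_0(M)$ is isomorphic to a complemented subspace of a Banach lattice, then it is isomorphic to $\ell_\infty$.
\end{corollary}

\begin{proof}
The space $\Lip_0(M)$ embeds into $\ell_\infty$, being the dual of a separable space, and it is injective by Theorem~\ref{th:lust}. Every infinite-dimensional complemented subspace of $\ell_\infty$ is isomorphic to $\ell_\infty$ \cite[Theorem 2.a.7]{LT1}.
\end{proof}

\section{Construction of random trees}\label{s:construction}

In this section we prove Theorem~\ref{th:trees}. Fix an $(m,\gamma)$-space $M$ with its partitions $\cQ_k$, a number $K>\lust(\F M)$, and a finite set $N\subset M$ with at least two points. The letter $C$ denotes constants that depend only on $m$ and $\gamma$. We write $a\lesssim b$ when $a\leq CK^cb$ with a universal exponent $c$.

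The members of $\cQ_k$ are the \emph{cells of level $k$}. Cells of different levels are regarded as different objects. We pick a point $p_Q$ in every cell $Q$, put $\Gamma=2\gamma+5$, and define for $Q\in\cQ_k$
$$
\psi_Q=\big(2^k-d(\cdot,Q)\big)_+,\qquad N_Q=\set{x\in N:d(x,Q)\leq\Gamma 2^k}.
$$
Note that $\diam N_Q\leq(2\Gamma+\gamma)2^k$. Choose integers $k_-<k_+$ such that $(\gamma+2)2^{k_-}$ is smaller than every non-zero distance in $N$, and $\diam N\leq(\gamma+2)2^{k_+}$. A cell $Q\in\cQ_k$ is \emph{relevant} if $k_-\leq k<k_+$ and $\psi_Q$ is positive somewhere on $N$. The relevant cells of level $k$ form a finite set $\cQ_k^*$. For each relevant cell we fix a point $o_Q\in N_Q$.

\subsection{Anchored cuts}

For $x,y\in N$, let $\cS(x,y)$ be the family of subsets of $N$ that contain exactly one of $x$ and $y$.

\begin{lemma}\label{lm:cuts}
There are elements $\mu_A\in\F M$, $A\subset N$, such that
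\begin{gather}
\delta(x)-\delta(y)=\sum_{A\subset N}\big(\one_A(x)-\one_A(y)\big)\mu_A,\label{eq:identity}\\
\sum_{A\in\cS(x,y)}\abs{\duality{g,\mu_A}}\leq K\norm g_L\,d(x,y)\label{eq:weak}
\end{gather}
for all $x,y\in N$ and all Lipschitz functions $g$ on $M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lust} to the span of the vectors $\delta(x)-\delta(y)$, $x,y\in N$. Each $f_i$ is a function on $N$, defined up to a constant. Using its superlevel sets, write it as a constant plus $\sum_At_{i,A}\one_A$, where $t_{i,A}\geq 0$ and $\abs{f_i(x)-f_i(y)}=\sum_{A\in\cS(x,y)}t_{i,A}$. Then take $\mu_A=\sum_it_{i,A}\mu_i$.
\end{proof}

Let $\cT$ be an indexed family of Lipschitz functions on $M$. We denote by $\norm\cT$ the supremum of the Lipschitz constants of its finite signed subsums, and we put
$$
S(\cT,\mu)=\Big(\sum_{\tau\in\cT}\duality{\tau,\mu}^2\Big)^{1/2}.
$$
Applying \eqref{eq:weak} to sums with random signs and using Khintchine's inequality, we get
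\begin{equation}\label{eq:square}
\sum_{A\in\cS(x,y)}S(\cT,\mu_A)\leq 2K\norm\cT d(x,y).
\end{equation}
If all members of $\cT$ are $L$-Lipschitz and at most $n$ of them are non-zero at each point, then $\norm\cT\leq 2nL$. For example, the family $\Psi_k=(\psi_Q)_{Q\in\cQ_k}$ satisfies $\norm{\Psi_k}\leq 2m$.

The union of the families $\Psi_k$ need not have finite norm. We can, however, combine all scales after flattening the functions near a given point. For $R\in\cQ_j$ and a Lipschitz function $g$, let
$$
\eta_R=\min\set{1,\big(2-2^{-j}d(\cdot,R)\big)_+},\qquad L_Rg=\eta_R\cdot\big(g-g(p_R)\big).
$$
Then $\norm{L_Rg}_L\leq(\gamma+3)\norm g_L$. Given $p\in M$ and $j\leq k$, consider the pairs $(Q,R)\in\cQ_k\times\cQ_j$ with $d(p,Q)\leq(\Gamma+1)2^k$. Let $\cT_{k,j}(p)$ be the family, indexed by such pairs, that consists of
\begin{itemize}
\item the functions $L_R\psi_Q$, when $d(p,R)\geq 3\cdot 2^j$, and
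\item the functions $\psi_Q-L_R\psi_Q$, when $d(p,R)\leq 2^{j-1}$.
\end{itemize}
For an integer $l\geq 0$, let $\cT_l(p)$ be the disjoint union of the families $\cT_{k,k-l}(p)$, $k\in\ZZ$.

\begin{lemma}\label{lm:flat}
$\norm{\cT_l(p)}\leq C(l+1)$ for all $p\in M$ and $l\geq 0$.
\end{lemma}

\begin{proof}
The members of $\cT_{k,j}(p)$ are $(\gamma+4)$-Lipschitz, bounded by $2^k$, and constant on $B(p,2^{j-1})$. They vanish outside $B(p,\Gamma'2^k)$, where $\Gamma'=\Gamma+2\gamma+4$. At most $4m^2$ of them are non-zero at a given point $u$. Indeed, for each of the two types there are at most $m$ possible cells $R$, and then $\psi_Q$ must be non-zero at $u$ or at $p_R$.

A finite signed subsum of $\cT_l(p)$ therefore has the form $\sum_kh_k$, where $\norm{h_k}_L\leq C$, $\abs{h_k}\leq C2^k$, and $h_k$ is constant on $B(p,2^{k-l-1})$ and zero outside $B(p,\Gamma'2^k)$. Let $u,v\in M$ with $d(p,u)\leq d(p,v)$. The indices with $2^k\leq d(u,v)$ contribute at most $Cd(u,v)$ to $\sum_k\abs{h_k(u)-h_k(v)}$. If $2^k>d(u,v)$ and $h_k(u)\neq h_k(v)$, then
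$$
2^{k-l-1}<d(p,v)\leq(\Gamma'+1)2^k .
$$
This holds for at most $l+C$ values of $k$, each of which contributes at most $Cd(u,v)$.
\end{proof}

The next lemma is the main step. It expands every relevant $\psi_Q$ approximately in terms of cuts, and gives each cut an \emph{anchor} $z(Q,A)$. Its point is that the bound in (c) does not depend on the number of levels.

\begin{lemma}\label{lm:anchors}
For relevant cells $Q$ and sets $A\subset N$, there are numbers $a(Q,A)$ and points $z(Q,A)\in N_Q$ with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For $Q\in\cQ_k^*$, the function
$$
f_Q(x)=2^{-k}\Big(\psi_Q(o_Q)+\sum_{A\subset N}a(Q,A)\big(\one_A(x)-\one_A(o_Q)\big)\Big)
$$
satisfies $\abs{f_Q-2^{-k}\psi_Q}\leq\frac18$ on $N_Q$.
\item For all $k$ and $x,y\in N$,
$$
\sum_{Q\in\cQ_k^*}\ \sum_{A\in\cS(x,y)}\abs{a(Q,A)}\lesssim d(x,y).
$$
\item For all $x,y\in N$ we have $\sum_kq_k(x,y)\lesssim d(x,y)$, where
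$$
q_k(x,y)=\sum_{\substack{Q\in\cQ_k^*\\ x\in N_Q}}\ \sum_{A\in\cS(x,y)}\abs{a(Q,A)}\Big(2^{-k}d\big(x,z(Q,A)\big)\Big)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\cQ_k^*$ put $w(Q,A)=\abs{\duality{\psi_Q,\mu_A}}$ and
$$
\Theta(Q,A)=S(\Psi_k,\mu_A)+\sum_{l\geq 0}(l+1)^{-3}S(\cT_l(p_Q),\mu_A).
$$
By \eqref{eq:square} and Lemma~\ref{lm:flat}, there is $C_1=C_1(m,\gamma)$ such that
$$
\sum_{A\in\cS(x,y)}\Theta(Q,A)\leq C_1Kd(x,y)\qquad(x,y\in N).
$$
Let $\varepsilon=(8C_1K(2\Gamma+\gamma))^{-1}$, and define
$$
a(Q,A)=\begin{cases}\duality{\psi_Q,\mu_A}&\text{if }w(Q,A)\geq\varepsilon\,\Theta(Q,A),\\ 0&\text{otherwise.}\end{cases}
$$

Let $x\in N_Q$ and expand $\psi_Q(x)-\psi_Q(o_Q)$ by means of \eqref{eq:identity}. The discarded terms add up to at most $\varepsilon C_1Kd(x,o_Q)\leq 2^k/8$ in absolute value, which proves (a). Since $\Theta(Q,A)\geq S(\Psi_k,\mu_A)$, we also have
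\begin{equation}\label{eq:perlevel}
\#\set{Q\in\cQ_k^*:a(Q,A)\neq 0}\leq\varepsilon^{-2}
\end{equation}
for all $k$ and $A$. Hence $\sum_{Q\in\cQ_k^*}\abs{a(Q,A)}\leq\varepsilon^{-2}S(\Psi_k,\mu_A)$, and (b) follows from \eqref{eq:square}.

We now choose the anchors. Fix $Q\in\cQ_k^*$ and $A\subset N$. A \emph{witness of depth $l$} for $x\in N_Q$ is a function $\tau$, with an index of the form $(Q,R)$, that belongs to $\cT_{k,k-l}(p)$ for every $p\in B(x,2^{k-l-1})$ and satisfies $\abs{\duality{\tau,\mu_A}}\geq w(Q,A)/2$. Let $l_{Q,A}(x)$ be the least depth of a witness for $x$, or $\infty$ if there is none. We take $z=z(Q,A)$ to be a point of $N_Q$ at which $l_{Q,A}$ is largest.

\begin{claim}\label{cl:distance}
If $x\in N_Q\setminus\set z$, then $l_{Q,A}(x)$ is finite and $d(x,z)\leq C2^{k-l_{Q,A}(x)}$.
\end{claim}

\begin{claim}\label{cl:count}
Fix $x\in N$, $A\subset N$ and $l\geq 0$. Let $\mathcal E$ be the set of relevant cells $Q$, of all levels, such that $x\in N_Q$, $a(Q,A)\neq 0$ and $l_{Q,A}(x)=l$. Then
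$$
\sum_{Q\in\mathcal E}w(Q,A)\lesssim(l+1)^6S(\cT_l(x),\mu_A).
$$
\end{claim}

The two claims, together with \eqref{eq:square} and Lemma~\ref{lm:flat}, give
$$
\sum_kq_k(x,y)\lesssim\sum_{l\geq 0}2^{-l/2}(l+1)^6\sum_{A\in\cS(x,y)}S(\cT_l(x),\mu_A)\lesssim d(x,y),
$$
which is (c).
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:distance}]
Let $j$ be the largest integer such that $j\leq k$ and $(\gamma+4)2^j\leq d(x,z)$. Then $d(x,z)\leq C2^j$; when $j=k$, this follows from the bound on $\diam N_Q$. Let $R\in\cQ_j$ be the cell containing $x$, so that $d(z,R)\geq 4\cdot 2^j$. Then $\psi_Q-L_R\psi_Q$ belongs to $\cT_{k,j}(p)$ for every $p\in B(x,2^{j-1})$, while $L_R\psi_Q$ belongs to $\cT_{k,j}(p)$ for every $p\in B(z,2^{j-1})$. These two functions add up to $\psi_Q$, so $x$ or $z$ has a witness of depth $k-j$. As $l_{Q,A}(x)\leq l_{Q,A}(z)$, we get $l_{Q,A}(x)\leq k-j$ in both cases.
\end{proof}

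\begin{proof}[Proof of Claim~\ref{cl:count}]
For each $Q\in\mathcal E$, choose a witness $\tau_Q$ of depth $l$ for $x$. It belongs to $\cT_l(x)$, so $w(Q,A)\leq 2S(\cT_l(x),\mu_A)$. By summing over dyadic values of $t$, it is enough to show that
$$
\mathcal E_t=\set{Q\in\mathcal E:t<w(Q,A)\leq 2t}
$$
has at most $C(l+1)^6\varepsilon^{-2}$ elements for every $t>0$.

Let $Q_0\in\mathcal E_t$ have the least level, say $k_0$. We have $d(p_{Q_0},x)\leq(\Gamma+\gamma)2^{k_0}$. So there is an integer $C_2=C_2(\gamma)$ such that $p_{Q_0}\in B(x,2^{k-l-1})$ whenever $k\geq k_0+l+C_2$. Suppose that $n$ cells of $\mathcal E_t$ have such a level $k$. Their witnesses $\tau_Q$ are members of $\cT_l(p_{Q_0})$ with different indices. Since $a(Q_0,A)\neq 0$, it follows that
$$
\frac{t\sqrt n}2\leq S(\cT_l(p_{Q_0}),\mu_A)\leq(l+1)^3\,\Theta(Q_0,A)\leq\frac{2t(l+1)^3}\varepsilon .
$$
Thus $n\leq 16(l+1)^6\varepsilon^{-2}$. By \eqref{eq:perlevel}, there are at most $(l+C_2)\varepsilon^{-2}$ other cells in $\mathcal E_t$.
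\end{proof}

\subsection{Splitting a set at one scale}

We will use the anchored cuts to divide a set into smaller ones, and to join these again in the pattern of a tree.

\begin{definition}
Let $k_-\leq k<k_+$, and let $P\subset N$ be a non-empty set with $\diam P\leq(\gamma+2)2^{k+1}$. A \emph{$k$-splitting} of $P$ consists of
\begin{enumerate}[label={\upshape(\Roman*)}]
\item a partition of $P$ into sets of diameter at most $(\gamma+2)2^k$, called \emph{children}, and
\item a set of pairs of points of $P$, called \emph{links}, which become the edges of a spanning tree when each child is collapsed to a vertex.
\end{enumerate}
For $x,y\in P$ we put $\Delta(x,y)=0$ if they lie in the same child. If they lie in different children and these are joined by a link $\set{x',y'}$, with $x'$ in the child of $x$, we put
$$
\Delta(x,y)=\min\set{1,2^{-k}\big(d(x,x')+d(y,y')\big)}.
$$
In the remaining case we put $\Delta(x,y)=1$.
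\end{definition}

\begin{lemma}\label{lm:split}
Every such set $P$ has a random $k$-splitting such that, for all $x,y\in P$,
\begin{gather}
\PP(x\text{ and }y\text{ lie in different children})\lesssim 2^{-k}d(x,y),\label{eq:sep}\\
\EE\,\Delta(x,y)^{1/2}\lesssim 2^{-k}q_k(x,y)+\big(2^{-k}d(x,y)\big)^{3/2}.\label{eq:detour}
\end{gather}
\end{lemma}

We estimate the functions $f_Q$ from a random sample of cuts, as in Maurey's empirical method. The diameter bound in (I) must hold almost surely, so we use samples of increasing size and a stopping rule in the spirit of Lepski's method.

\begin{proof}
\emph{Sampling.} Let $\Pi$ be a Poisson process on the set of quadruples $\alpha=(Q,A,i,t)$, where $Q\in\cQ_k^*$, $A\subset N$, $i\in\set{0,1,2,\dots}$ and $t\in[0,1]$, with intensity
$$
8^i\,2^{-k}\abs{a(Q,A)}\,dt .
$$
The coordinate $t$ only serves to make the points of $\Pi$ distinct. We call these points \emph{samples}, and $i$ the \emph{round} of the sample. We write $Q_\alpha$, $A_\alpha$, $i_\alpha$ for the coordinates of $\alpha$, $\sigma_\alpha$ for the sign of $a(Q_\alpha,A_\alpha)$, and $z_\alpha=z(Q_\alpha,A_\alpha)$.

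We consider two kinds of functions $\Pi\to\set{0,1}$, called \emph{answers}, each of which has a \emph{position} in $N$. For $x\in N$, the answer $\xi_x(\beta)=\one_{A_\beta}(x)$ has position $x$. For $\alpha\in\Pi$ and $s\in\set{0,1}$, the answer $\xi_\alpha^s$ takes the value $s$ at $\alpha$, agrees with $\xi_{z_\alpha}$ elsewhere, and has position $z_\alpha$. If the position of an answer $\xi$ lies in $N_Q$, put
$$
X_{Q,i}(\xi)=2^{-k}\psi_Q(o_Q)+8^{-i}\sum_{\substack{\beta\in\Pi\\ Q_\beta=Q,\ i_\beta=i}}\sigma_\beta\big(\xi(\beta)-\xi_{o_Q}(\beta)\big).
$$
Let $I_Q(\xi)$ be the supremum of the integers $i\geq 1$ such that
$$
\abs{X_{Q,i}(\xi)-X_{Q,i-1}(\xi)}>2^{-i-2},
$$
with $I_Q(\xi)=0$ if there are none.

Let $u\in N_Q$. Then $\EE X_{Q,i}(\xi_u)=f_Q(u)$. By Lemma~\ref{lm:anchors}(b), the sum defining $X_{Q,i}(\xi_u)$ is a difference of independent Poisson variables whose means add up to at most $8^iV$, where $1\leq V\lesssim 1$. Fact~\ref{fact:bernstein} gives
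\begin{equation}\label{eq:deviation}
\PP\big(\abs{X_{Q,i}(\xi_u)-f_Q(u)}>2^{-i-5}\big)\leq 2\exp(-2^{i-12}/V)\lesssim 2^{-8i}.
\end{equation}
Adding two points to $\Pi$ and changing one value of an answer alters $X_{Q,i}$ by at most $3\cdot 8^{-i}$, which is less than $2^{-i-5}$ for $i\geq 4$. Moreover, if $i\geq1$ and $\abs{X_{Q,j}(\xi)-f_Q(u)}\leq 2^{-j-4}$ for all $j\geq i-1$, then $I_Q(\xi)<i$. Therefore
\begin{equation}\label{eq:tail}
\PP\big(I_Q(\xi)\geq i\text{ for some answer $\xi$ with position }u\big)\lesssim 2^{-8i}
\end{equation}
for all $i\geq 0$, and \eqref{eq:tail} remains true if one or two fixed points are added to $\Pi$.

By \eqref{eq:deviation} and \eqref{eq:tail}, the following holds almost surely for every $Q$ and every answer $\xi$ with position $u\in N_Q$: the number $I=I_Q(\xi)$ is finite, and $X_{Q,i}(\xi)\to f_Q(u)$. The definition of $I$ and Lemma~\ref{lm:anchors}(a) then give
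\begin{equation}\label{eq:accuracy}
\abs{X_{Q,I}(\xi)-2^{-k}\psi_Q(u)}\leq\tfrac14+\tfrac18<\tfrac12 .
\end{equation}
For an answer $\xi$ with position $u$, let
$$
H(\xi)=\set{Q\in\cQ_k^*:u\in N_Q\text{ and }X_{Q,I_Q(\xi)}(\xi)>\tfrac12}.
$$
By \eqref{eq:accuracy}, $H(\xi)$ contains the cell of level $k$ that contains $u$, and $\psi_Q(u)>0$ for every $Q\in H(\xi)$.

\smallskip
\emph{The splitting.} Call $\alpha\in\Pi$ \emph{active} if $i_\alpha\leq I_{Q_\alpha}(\xi_\alpha^s)$ for some $s\in\set{0,1}$. Let $\Pi_P$ be the set of active samples $\alpha$ such that $P\subset N_{Q_\alpha}$. The \emph{label} of an answer $\xi$ is the pair $(H(\xi),\xi|_{\Pi_P})$. We place $x,y\in P$ in the same child when $\xi_x$ and $\xi_y$ have the same label. Such points lie within distance $2^k$ of a common cell, so (I) holds.

Let $\alpha\in\Pi_P$. If the labels of $\xi_\alpha^0$ and $\xi_\alpha^1$ are both labels of children, choose in each of these two children a point nearest to $z_\alpha$, and link the two points. The restrictions of $\xi_\alpha^0$ and $\xi_\alpha^1$ to $\Pi_P$ differ only at $\alpha$, and each $\alpha$ produces at most one link. So these links form no cycle on the set of children: along a cycle using the link of $\alpha$, the value at $\alpha$ would change exactly once. We add further links by any fixed rule until (II) holds.

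\smallskip
\emph{The estimates.} Let $\xi,\xi'$ be answers with positions $u,v$. We say that $\beta\in\Pi$ \emph{distinguishes} them if $\xi(\beta)\neq\xi'(\beta)$ and at least one of the following holds:
\begin{itemize}
\item $\beta$ is active,
\item $u,v\in N_{Q_\beta}$ and $i_\beta\leq\max\set{I_{Q_\beta}(\xi),I_{Q_\beta}(\xi')}$.
\end{itemize}
Suppose that $u,v\in N_Q$ and no sample $\beta$ with $Q_\beta=Q$ distinguishes $\xi$ and $\xi'$. Then $X_{Q,i}(\xi)=X_{Q,i}(\xi')$ for all $i\leq\max\set{I_Q(\xi),I_Q(\xi')}$, and consequently
\begin{equation}\label{eq:agree}
I_Q(\xi)=I_Q(\xi')\qquad\text{and}\qquad Q\in H(\xi)\iff Q\in H(\xi').
\end{equation}
If $d(u,v)\leq 2^k$, then $u,v\in N_Q$ for all $Q\in H(\xi)\cup H(\xi')$. In that case, answers that are not distinguished by any sample have the same label.

Now fix $x,y\in P$. Call $\alpha$ \emph{critical} if it distinguishes $\xi_x$ and $\xi_y$, and $P\subset N_{Q_\alpha}$. By the choice of $\Gamma$, we have $P\subset N_Q$ for every $Q\in H(\xi_x)\cup H(\xi_y)$. So \eqref{eq:agree} shows that a critical sample exists whenever $x$ and $y$ lie in different children.

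Let $\alpha$ be critical. Put $s=\xi_x(\alpha)$ and $r_\alpha=2^{-k}(d(x,z_\alpha)+d(x,y))$. Let $n_\alpha$ be the number of samples that distinguish $\xi_x$ and $\xi_\alpha^s$, or $\xi_y$ and $\xi_\alpha^{1-s}$. The sample $\alpha$ is not among them. Suppose that $r_\alpha\leq 1$ and $n_\alpha=0$. Then \eqref{eq:agree} gives
$$
I_{Q_\alpha}(\xi_x)=I_{Q_\alpha}(\xi_\alpha^s)\quad\text{and}\quad I_{Q_\alpha}(\xi_y)=I_{Q_\alpha}(\xi_\alpha^{1-s}),
$$
so $\alpha$ is active and belongs to $\Pi_P$. Furthermore, $\xi_\alpha^s$ and $\xi_\alpha^{1-s}$ have the labels of $\xi_x$ and $\xi_y$, respectively. Hence $\alpha$ produces a link $\set{x',y'}$ between the children of $x$ and $y$, with $d(x,x')\leq 2d(x,z_\alpha)$ and $d(y,y')\leq 2d(y,z_\alpha)$. Thus $\Delta(x,y)\leq 4r_\alpha$. Since $\Delta\leq 1$, we obtain in all cases
\begin{equation}\label{eq:pointwise}
\Delta(x,y)^{1/2}\leq\sum_{\alpha\text{ critical}}\big(2r_\alpha^{1/2}+\one_{\set{r_\alpha\leq 1}}\,n_\alpha\big).
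\end{equation}

We take expectations using Fact~\ref{fact:mecke}. An added point $\alpha$ can be critical only if $A_\alpha\in\cS(x,y)$ and $x\in N_{Q_\alpha}$. In that case, \eqref{eq:tail} shows that it is critical with probability $\lesssim 2^{-8i_\alpha}$. Summing over the rounds and using Lemma~\ref{lm:anchors}(b), we find that the expected number of critical samples is $\lesssim 2^{-k}d(x,y)$. This proves \eqref{eq:sep}.

A second added point $\beta$ can be counted in $n_\alpha$ only if $A_\beta\in\cS(x,z_\alpha)\cup\cS(y,z_\alpha)$. By \eqref{eq:tail}, the probability that $\alpha$ is critical and $\beta$ is counted is
$$
\lesssim\min\set{2^{-8i_\alpha},2^{-8i_\beta}}\leq 16^{-i_\alpha}16^{-i_\beta}.
$$
By Lemma~\ref{lm:anchors}(b), the integral of this probability with respect to $\beta$ is $\lesssim 16^{-i_\alpha}r_\alpha$, and $r_\alpha\leq r_\alpha^{1/2}$ when $r_\alpha\leq 1$. So \eqref{eq:pointwise} yields
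$$
\EE\,\Delta(x,y)^{1/2}\lesssim 2^{-k}\sum_{\substack{Q\in\cQ_k^*\\ x\in N_Q}}\ \sum_{A\in\cS(x,y)}\abs{a(Q,A)}\left(\frac{d(x,z(Q,A))+d(x,y)}{2^k}\right)^{1/2}.
$$
One more application of Lemma~\ref{lm:anchors}(b) gives \eqref{eq:detour}.
\end{proof}

\subsection{Straightening a tree}

If $T$ is a combinatorial tree with vertex set $N$, let $D_T(x,y)$ be the $d$-diameter of the set of vertices on the path from $x$ to $y$. Repeated splitting will control the diameters of these paths, but not their lengths. The next lemma corrects this. It is a discrete relative of the results of Freeman and Gartland \cite{FG} on doubling trees of bounded turning. The idea of shortcutting a path once it has become too long comes from Khuller, Raghavachari and Young \cite{KRY}.

\begin{lemma}\label{lm:straight}
For every tree $T$ with vertex set $N$, there is a random finite weighted tree $T'$ containing $N$, taking finitely many values, such that $d_{T'}\geq d$ on $N$ and
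$$
\EE\,d_{T'}(x,y)\leq C_0\,D_T(x,y)\qquad(x,y\in N),
$$
where $C_0$ is a universal constant.
\end{lemma}

\begin{proof}
Rescale so that all non-zero distances in $N$ are at least $1$. Place $N$ isometrically in a normed space, and subdivide the edges of $T$ along straight segments into edges of length at most $1$. This does not change $D_T$ on $N$. We keep the notation $d$ for the distance between the positions of two vertices, which may now be zero. Choose a root $o$. We write $u^-$ for the parent of $u\neq o$, and use interval notation for the sets of vertices on paths. The word \emph{last} means farthest from the root.

Let $E_0$ be the set of all vertices. We define sets $E_0\supset E_1\supset\dots$, all containing $o$, and denote by $e_j(u)$ the last vertex of $E_j$ in $[o,u)$. For $j\geq 1$, proceeding away from the root, we put $u$ in $E_j$ if and only if $u\in E_{j-1}$ and $d(u,e_j(u))>2^j$. The vertex $e_{j-1}(u)$ is always within distance $2^j$ of $e_j(u)$, so induction gives $d(u,e_j(u))\leq 2^{j+1}$. As $e_j$ is constant on $(e_j(u),u]$, we get
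\begin{equation}\label{eq:block}
\diam\,[e_j(u),u]\leq 2^{j+2}.
\end{equation}

Define measures $\nu_0\geq\nu_1\geq\dots\geq 0$ on the vertices other than $o$ by $\nu_0(u)=d(u,u^-)$ and
$$
\nu_j\big((e_j(u),u]\big)=\min\set{\nu_{j-1}\big((e_j(u),u]\big),\,2^{j+5}}\qquad(j\geq 1).
$$
Put $\rho_j=\nu_{j-1}-\nu_j$, and fix $J\geq 1$ such that $\rho_j=0$ for all $j>J$. Independently for all $u\neq o$ and $j\geq 1$, declare $u$ to be a \emph{$j$-mark} with probability $1-\exp(-2^{-j}\rho_j(u))$. Let $\lambda_j(u)$ be the largest $i\leq j$ such that $u$ is an $i$-mark, or $0$ if there is none. Let $\pi_j(u)$ be the last vertex $v\in[o,u)$ such that
$$
v\in E_{\lambda_j(u)}\quad\text{or}\quad\lambda_j(v)>\lambda_j(u).
$$
The \emph{$j$-route} from $u$ is the sequence $u,\pi_j(u),\pi_j^2(u),\dots,o$, and we measure its steps with $d$. It visits every vertex of $E_j\cap[o,u]$. The following property is immediate from the definition.
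\begin{itemize}
\item[($*$)] Let $i\leq j$ and $b\in[o,u)$. Suppose that $\lambda_j\leq i$ on $(b,u]$, and that $b\in E_i$ or $\lambda_j(b)>i$. Then the $j$-route from $u$ visits $b$, and all its steps before the one that reaches $b$ are steps of the $i$-route from $u$. If $b\in E_i$, then so is that step.
\end{itemize}
Let $W_j(u)$ be the length of the $j$-route from $u$ to $e_j(u)$, and let $W_j(o)=0$.

\begin{claim}\label{cl:route}
For $u\neq o$ and $j\geq 0$ we have $\EE W_j(u)\leq\nu_j((e_j(u),u])\leq 2^{j+5}$. The bound $2^{j+5}$ also holds conditionally on a given vertex being a $j$-mark.
\end{claim}

Assume the claim for now. Let $T'$ be the tree with edges $\set{u,\pi_J(u)}$ of length $d(u,\pi_J(u))$, where edges of length zero are contracted. Then $d_{T'}\geq d$. Note that $\lambda_j=\lambda_J$ and $\pi_j=\pi_J$ for $j\geq J$. Every path of $T$ is the union of two paths directed away from the root. So it suffices to prove that $\EE\,d_{T'}(x,y)$ is at most a universal multiple of $2^h$ whenever $x\in[o,y)$, $h\geq 1$ and $\diam\,[x,y]\leq 2^h$.

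For $j\geq h$, the path $[x,y]$ contains at most one vertex of $E_j$. Put
$$
Z_j=2^{j+4}+\sum_{u\in\set{x,y}\cup(E_j\cap[x,y])}W_j(u).
$$
By the claim, $\EE Z_j\leq 2^{j+7}$, also conditionally on a given vertex being a $j$-mark. Suppose that $\lambda_J\leq j$ on $(x,y]$, and let $b$ be the last vertex of $[o,x]$ such that $b\in E_j$ or $\lambda_J(b)>j$. By ($*$), the routes from $x$ and $y$ in $T'$ both visit $b$, and follow the $j$-routes until their steps to $b$. By \eqref{eq:block}, these last steps have length at most $2^{j+3}$. Hence $d_{T'}(x,y)\leq Z_j$.

We apply this with $j$ equal to the maximum of $h$ and the values of $\lambda_J$ on $(x,y]$. It follows that
\begin{align*}
\EE\,d_{T'}(x,y)&\leq\EE Z_h+\sum_{j>h}\ \sum_{t\in(x,y]}\EE\big(Z_j\one_{\set{t\text{ is a $j$-mark}}}\big)\\
&\leq 2^{h+7}+2^7\sum_{j>h}\rho_j\big((x,y]\big)\leq 2^{h+7}+2^7\nu_h\big((x,y]\big).
\end{align*}
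Finally, $(x,y]$ is covered by two intervals of the form $(e_h(u),u]$, so $\nu_h((x,y])\leq 2^{h+6}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:route}]
We use induction on $j$, the case $j=0$ being clear. Let $j\geq 1$, $e=e_j(u)$ and $s=\rho_j((e,u])$. By the induction hypothesis, the $(j-1)$-route from $u$ to any $v\in E_{j-1}\cap[o,u)$ has expected length at most $\nu_{j-1}((v,u])$. This route is independent of the $j$-marks, on which we now condition.

If $(e,u]$ contains no $j$-mark, then ($*$) bounds the conditional expectation of $W_j(u)$ by
$$
\nu_{j-1}\big((e,u]\big)=\nu_j\big((e,u]\big)+s .
$$
This settles the case $s=0$. Assume that $s>0$, so that $\nu_j((e,u])=2^{j+5}$.

Suppose that $t$ is the last $j$-mark in $(e,u]$. By ($*$), the $j$-route follows the $(j-1)$-route until a step to $t$, and then goes to $e$ in one step. Since $\rho_j(t)>0$, the measure $\nu_j$ vanishes on $(t,u]$. Using \eqref{eq:block}, we bound the conditional expectation of $W_j(u)$ by
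$$
\nu_{j-1}\big((e_{j-1}(t),u]\big)+2^{j+3}\leq\rho_j\big((t,u]\big)+2^{j+4}+2^{j+3}.
$$
Let $Y=\rho_j((t,u])$ in this case, and $Y=s$ if there is no $j$-mark in $(e,u]$. The latter event has probability $\theta=\exp(-2^{-j}s)$. We have $Y\leq s$ and $\PP(Y>r)\leq\exp(-2^{-j}r)$, so $\EE Y\leq 2^j(1-\theta)$. Therefore
$$
\EE W_j(u)\leq\theta\,2^{j+5}+(1-\theta)\big(2^j+2^{j+4}+2^{j+3}\big)\leq 2^{j+5}.
$$

Now condition on a given vertex being a $j$-mark. If it lies outside $(e,u]$, this does not affect $W_j(u)$. If it lies in $(e,u]$, then $t$ exists and we still have $\EE Y\leq 2^j$. So the expectation of $W_j(u)$ is at most $2^j+2^{j+4}+2^{j+3}\leq 2^{j+5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:trees}}

It remains to put the pieces together. Let us recall the statement.

\begin{TC}
There is a universal exponent $c$ such that every $(m,\gamma)$-space $M$ satisfies
$$
\STD(M)\leq C(m,\gamma)\,\lust(\F M)^c .
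$$
\end{TC}

\begin{proof}
Declare $N$ to be the only piece of level $k_+$. For $k=k_+-1,\dots,k_-$, apply Lemma~\ref{lm:split} with new independent randomness to every piece of level $k+1$, and let the children be the pieces of level $k$. The pieces of level $k_-$ are singletons. So all the links together form a random tree $T$ with vertex set $N$, in which every piece spans a subtree. In particular, if $u$ and $v$ are first separated by a $j$-splitting, then
\begin{equation}\label{eq:trivial}
D_T(u,v)\leq(\gamma+2)2^{j+1}.
\end{equation}

Let $\EE_k$ denote the conditional expectation given the splittings of all levels $\geq k$. If $u$ and $v$ lie in the same piece of level $k$, then \eqref{eq:sep} and \eqref{eq:trivial} give
\begin{equation}\label{eq:crude}
\EE_kD_T(u,v)\lesssim\sum_{j<k}2^j\min\set{1,2^{-j}d(u,v)}\lesssim\big(2^kd(u,v)\big)^{1/2}.
\end{equation}

Fix $x\neq y\in N$, and suppose that they are first separated by a $k$-splitting. Let $\Delta(x,y)$ refer to that splitting. If $\Delta(x,y)<1$, the path from $x$ to $y$ passes through the link $\set{x',y'}$ between their children, so
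$$
D_T(x,y)\leq D_T(x,x')+d(x,y)+D_T(y,y').
$$
Using \eqref{eq:crude} in this case, and \eqref{eq:trivial} when $\Delta(x,y)=1$, we get
$$
\EE_kD_T(x,y)\lesssim d(x,y)+2^k\Delta(x,y)^{1/2}.
$$
When $2^k<d(x,y)$, we simply have $D_T(x,y)\leq Cd(x,y)$ by \eqref{eq:trivial}. We now sum over the level at which $x$ and $y$ are first separated. By \eqref{eq:detour} and Lemma~\ref{lm:anchors}(c),
$$
\EE D_T(x,y)\lesssim d(x,y)+\sum_{k:\,2^k\geq d(x,y)}\Big(q_k(x,y)+2^{-k/2}d(x,y)^{3/2}\Big)\lesssim d(x,y).
$$
Finally, apply Lemma~\ref{lm:straight} to each of the finitely many values of $T$. We obtain a random weighted tree $T'$ with $d_{T'}\geq d$ and $\EE\,d_{T'}\lesssim d$ on $N$. As $N$ and $K>\lust(\F M)$ were arbitrary, the theorem follows.
\end{proof}

\section{The proper case and examples}

For proper spaces, that is, those whose closed balls are compact, we can say exactly when an unconditional basis exists. Recall that $M$ is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz image of a compact subset of $\RR$ of positive measure. For proper subsets of $\RR$-trees, the equivalence of (iii) and (iv) below is due to Aliaga, Petitjean and Proch\'azka \cite{APP}.

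\begin{theorem}\label{th:proper}
Let $M$ be an infinite proper metric space of finite Nagata dimension. The following conditions are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\F M$ has an unconditional basis,
\item $\F M$ is isomorphic to a complemented subspace of a space with an unconditional basis,
\item $\F M$ is isomorphic to $\ell_1$,
\item $M$ is purely $1$-unrectifiable and $\STD(M)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two results from \cite{AGPP}. A complete metric space is purely $1$-unrectifiable if and only if its free space does not contain $L_1$. If it is proper and purely $1$-unrectifiable, then its free space is a dual space.

(iii)$\Rightarrow$(i)$\Rightarrow$(ii): These are clear.

(ii)$\Rightarrow$(iv): The space $\F M$ has local unconditional structure, so $\STD(M)<\infty$ by Theorem~\ref{th:lust}. Since $L_1$ does not embed into a space with an unconditional basis \cite[Proposition 1.d.1]{LT1}, $M$ is purely $1$-unrectifiable.

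(iv)$\Rightarrow$(iii): By Proposition~\ref{pr:easy}, $\F M$ is an $\mathcal L_1$ space. It is also an infinite-dimensional separable dual, and every such $\mathcal L_1$ space is isomorphic to $\ell_1$ \cite{LeSt}.
\end{proof}

Theorem~\ref{th:trees} also has consequences with no assumption on the dimension of the ambient space.

\begin{corollary}\label{cr:subsets}
Let $M$ be any metric space such that $\F M$ or $\Lip_0(M)$ is isomorphic to a complemented subspace of a Banach lattice. Then, for all $m$ and $\gamma$, the $(m,\gamma)$-spaces contained in $M$ have uniformly bounded stochastic tree distortion.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:lust}, $\lust(\F M)<\infty$. Let $N\subset M$ be a finite $(m,\gamma)$-space, and take the base point in $N$. By \cite[Theorem 1.6]{LS}, Lipschitz maps from $N$ to Banach spaces extend to $M$ with a loss that depends only on $m$ and $\gamma$. Extending $\delta\colon N\to\F N$ and linearizing, we get a projection from $\F M$ onto $\F N$ of norm at most $C(m,\gamma)$. Thus $\lust(\F N)\leq C(m,\gamma)\lust(\F M)$, and Theorem~\ref{th:trees} applies.
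\end{proof}

\begin{example}
Planar graphs are $(m,\gamma)$-spaces for universal $m$ and $\gamma$ \cite{JL}. The free spaces over the square grids, the diamond graphs and the Laakso graphs do not embed into $L_1$ with bounded distortion \cite{NS,GO}. By Proposition~\ref{pr:easy}, the stochastic tree distortion is unbounded on each of these three families. So if $M$ contains one of them with uniformly bounded distortion, then neither $\F M$ nor $\Lip_0(M)$ is isomorphic to a complemented subspace of a Banach lattice. This applies, for instance, to every net in a normed space of dimension at least $2$.
\end{example}

\begin{remark}
Our construction needs the partitions $\cQ_k$ to have bounded multiplicity, starting with Lemma~\ref{lm:flat}. The general case of Question~\ref{q:novotny} cannot be reduced to Theorem~\ref{th:lattice} by showing that an unconditional basis forces finite Nagata dimension. Indeed, Aliaga and Medina \cite{AM} have constructed a space of infinite Nagata dimension whose free space is isomorphic to $\ell_1$.
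\end{remark}

\end{document}
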